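\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\def\gap{{\rm gap}}
\def\diam{{\rm diam}}
\def\dist{{\rm dist}}
\def\SU{{\rm SU}}
\def\SL{{\rm SL}}
\def\Tr{{\rm Tr}\,}
\def\EE{\mathcal{E}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}

\title{Level sets of eigenfunctions and\\ random walks in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varj\'u proved that the spectral gap at scale $1/r$ of a random walk in a compact semi-simple Lie group decays no faster than $\log^{-A}r$, where $1<A\le2$ depends on the group.
We lower the exponent for every such group.
For $\SU(2)$ it drops from $2$ to $0.94$.
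We also lower the exponent in his theorem on quasirandom profinite groups.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a compact group $G$.
The rate at which its convolution powers approach the Haar measure $m_G$ is governed by the norms of the operators $\pi(\mu)=\int\pi(g)\,d\mu(g)$, where $\pi$ is a non-trivial irreducible unitary representation.
We estimate these norms for profinite groups and for compact Lie groups, with no arithmetic assumption on $\mu$.

\subsection{Spectral gap and diameter}

If $\Ga\ne G$ is an open normal subgroup of a profinite group $G$, we put
\[
\gap(G/\Ga,\mu)=1-\max_\pi\|\pi(\mu)\|,
\]
where $\pi$ runs through the non-trivial irreducible representations of $G/\Ga$.

Now let $G$ be a compact connected semi-simple Lie group with a bi-invariant Riemannian metric.
Denote by $\pi_v$ the irreducible representation of highest weight $v$, and put
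\[
\gap_r(G,\mu)=1-\max_{0<|v|\le r}\|\pi_v(\mu)\|,
\]
an empty maximum being $0$.
We call $A$ \emph{admissible} for $G$ if there are $c,r_0>0$, depending only on $G$ and $A$, such that
\begin{equation}\label{eq_adm}
\gap_r(G,\mu)\ge c\cdot\gap_{r_0}(G,\mu)\cdot\log^{-A}r
\end{equation}
for all probability measures $\mu$ and all $r\ge r_0$.

For a finite set $1\in S\subset G$, let $\diam_\e(G,S)$ be the least $l$ such that the product set $S^l$ is $\e$-dense.

\subsection{Prior results}

Let $h$ be the smallest Coxeter number of a simple factor of $G$.
Varj\'u \cite[Theorem 6]{Var} proved that $1+2/h$ is admissible.
This exponent is always larger than $1$, and it equals $2$ for $\SU(2)$.
To our knowledge, no smaller exponent has been obtained for any group.

More is known under arithmetic hypotheses.
If $G$ is simple and $\mu$ is a symmetric measure on a finite set of algebraic elements generating a dense subgroup, then $\gap_r(G,\mu)$ is bounded away from $0$.
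This is due to Bourgain and Gamburd \cite{BG1,BG2} for $\SU(d)$ and to Benoist and de Saxc\'e \cite{BdS} in general.
It is not known even for almost every pair of elements of $\SU(2)$, see \cite{GJS,PS}.

There has been recent progress on the diameter.
For symmetric $S$ generating a dense subgroup, Kuperberg \cite{Kup} proved $\diam_\e(G,S)\le C\log^{1.441}\e^{-1}$, and Yehuda \cite{Yeh} reduced the exponent to $1.138$ for $\SU(2)$.
The passage from diameter to spectral gap \cite[Lemma 5]{Var} doubles the exponent, so these results do not improve Varj\'u's bound.

\subsection{The role of level sets}

The proofs in \cite{Var} estimate traces by induction on the scale.
They recover individual eigenvalues from the fact that $\pi$ occurs $\dim\pi$ times in $L^2(G)$, an idea of Sarnak and Xue \cite{SX}.

We use this fact in a different form.
An eigenvector of $\pi(\mu)$ gives an eigenfunction $P$ of the walk with $P(1)=1$ and $\|P\|_2^2=1/\dim\pi$.
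Thus $P$ has a high peak.
A small level set of $|P|$ remains small when viewed at a coarser scale, where the spectral gap is known by induction.
Hence the walk leaves such a set at a definite rate.
If the eigenvalue is too close to $1$, this forces the level sets to grow so quickly that $\|P\|_2^2>1/\dim\pi$.

The analytic tools are classical.
We use De Giorgi's truncations \cite{DG}, Moser's power test functions \cite{Mos}, an inequality of Stroock and Varopoulos (see \cite{Vpl}), and Faber--Krahn inequalities in the spirit of Grigor'yan \cite{Gri}.
As in the work of Davies and Simon \cite{DS}, we let the power vary during the iteration.
What is new is the use of these tools in the induction on scales.
The outcome is expressed by the function
\[
\Phi_A(y)=\int_0^y\sqrt{1-u^A}\,du,\qquad 0\le y\le1.
\]

\subsection{Results about profinite groups}

Following \cite{Var}, a profinite group $G$ is \emph{$(c_1,\a)$-quasirandom} if every irreducible unitary representation $\pi$ satisfies $\dim\pi\ge c_1[G:{\rm Ker}\,\pi]^\a$.
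Let $\Om$ be the family of proper open normal subgroups of $G$.

\begin{thm}\label{th_fin}
Let $c_1,\a,\b,A$ be positive numbers with
\begin{equation}\label{eq_fincond}
\Phi_A(1)>(1-\a)(1+\b).
\end{equation}
There is $C_1$, depending only on these numbers, with the following property.

Let $G$ be $(c_1,\a)$-quasirandom, let $\mu$ be a probability measure on $G$, let $B>0$, and let $\Om=\Om_1\cup\Om_2$ be a partition.
Assume that every $\Ga\in\Om_1$ has index larger than $C_1$ and is properly contained in some $\Ga'\in\Om$ with $[\Ga':\Ga]\le[G:\Ga']^\b$.
Assume that $\gap(G/\Ga,\mu)\ge B\log^{-A}[G:\Ga]$ for $\Ga\in\Om_2$.
Then
\[
\gap(G/\Ga,\mu)\ge C_1^{-1}B\log^{-A}[G:\Ga]\qquad\text{for all }\Ga\in\Om.
\]
\end{thm}

In \cite[Theorem 3]{Var} the same conclusion is obtained under a condition that can be written as $\int_0^1(1-u^A)\,du\ge1-\a+\b$.
This is strictly more restrictive than (\ref{eq_fincond}).
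For $\SL_2({\bf Z}_p)$ with $p$ fixed, one may take $\a$ and $\b$ arbitrarily close to $1/3$ and $0$.
Since $\Phi_1(1)=2/3$, the range $A>2$ of \cite{Var} becomes $A>1$.

\subsection{Results about compact Lie groups}

Suppose that the Lie algebra of $G$ is simple.
For each simple root, count the positive roots in whose expansion it occurs, and let $n_0$ be the smallest of these numbers.
Put $\psi=2n_0/\dim G$.
Then $0<\psi<1$, and $2n_0$ is the smallest dimension of a non-zero adjoint orbit.
Our main result is the following.

\begin{thm}\label{th_main}
Let $G$ be a compact connected Lie group with simple Lie algebra.
A number $A>0$ is admissible if
\begin{equation}\label{eq_maincond}
\int_{1-\psi}^1(1-x^2)^{1/A}\,dx>\frac{\psi}{2}.
\end{equation}
In particular, $A=0.94$ is admissible for $\SU(2)$ and ${\rm SO}(3)$.
\end{thm}

For these two groups $\psi=2/3$.
The function $J(k)=\int_{1/3}^1(1-x^2)^k\,dx$ is convex, $J(1)=28/81$ and $J'(1)=-0.174\ldots$.
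Hence
\[
J(1/0.94)>28/81-0.18\cdot0.064>1/3,
\]
which is (\ref{eq_maincond}).

Theorem \ref{th_main} is weak when $\psi$ is small, as happens in large rank.
The next theorem applies to all groups.
Its proof is Varj\'u's induction on traces, with the eigenvalues estimated at a coarser scale than in \cite{Var}.

\begin{thm}\label{th_all}
Let $G$ be a compact connected semi-simple Lie group.
A number $A>1$ is admissible if
\begin{equation}\label{eq_allcond}
\Big(\frac{2A}{A+1}\Big)^A>1+\frac1h.
\end{equation}
In particular, every such group has an admissible exponent smaller than $1+2/h$.
\end{thm}

Indeed, at $A=1+2/h$ the left side of (\ref{eq_allcond}) equals $(1+\frac1{h+1})^{1+2/h}$.
By Bernoulli's inequality this is at least $1+\frac{h+2}{h(h+1)}>1+\frac1h$, so (\ref{eq_allcond}) persists for slightly smaller $A$.

Table \ref{tbl} lists some values, found by solving (\ref{eq_maincond}) or (\ref{eq_allcond}) numerically and rounding up.
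Since $h\ge4$ outside types $A_1$ and $A_2$, the exponent $1.42$ is admissible for all simple groups.
The exponent $1.73$ is admissible for all semi-simple groups.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c||c|c|c|}
\hline
&\multicolumn{5}{c||}{Theorem \ref{th_main}}&\multicolumn{3}{c|}{Theorem \ref{th_all}}\\
\hline
type&$A_1$&$A_2$&$B_2$&$G_2$&$F_4$&$A_3$&$B_3$&$E_6$\\
\hline
$\psi$&$2/3$&$1/2$&$3/5$&$5/7$&$15/26$&&&\\
$h$&2&3&4&6&12&4&6&12\\
\hline
\cite{Var}&2&$5/3$&$3/2$&$4/3$&$7/6$&$3/2$&$4/3$&$7/6$\\
this paper&0.94&1.33&1.08&0.85&1.13&1.42&1.30&1.16\\
\hline
\end{tabular}
\caption{Admissible exponents}\label{tbl}
\end{table}

Let $1\in S\subset\SU(2)$ be a finite set generating a dense subgroup, and let $\mu_S$ be the uniform measure on it.
Then $\gap_{r_0}(\SU(2),\mu_S)>0$, because no $\pi_v$ with $v\ne0$ has a non-zero $S$-invariant vector.
By Theorem \ref{th_main}, after $C\log^{1.94}r$ steps the walk has norm at most $1/r$ in every $\pi_v$ with $0<|v|\le r$.
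The exponent in \cite{Var} is $3$, and the question of reducing it is raised in \cite[Section 2.2]{Kup}.

By \cite[Lemma 5]{Var}, we have $\diam_\e(G,S)\le C\log(\e^{-1})/\gap_{C\e^{-C}}(G,\mu_S)$, whether or not $S$ is symmetric.
This gives the following.

\begin{cor}
If $1\in S\subset\SU(2)$ is a finite set, not necessarily symmetric, that generates a dense subgroup, then $\diam_\e(\SU(2),S)\le C_S\log^{1.94}\e^{-1}$ for $0<\e<1/2$.
\end{cor}

Without inverses, the best exponent we know of was $2.988$, or $2.138$ if $S$ contains the Pauli gates.
Both are due to Bouland, Shyaka and Zhang \cite{BSZ}.
Their results come with algorithms, while ours does not.

The statement one would most like to have is that $A=0$ is admissible, as asked in \cite{Var}.
We do not prove this.
Moreover, for large $h$ the exponent in Theorem \ref{th_all} stays above $1$, and the gain over \cite{Var} is only of order $h^{-2}$.

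Section \ref{sc_level} contains the estimate on level sets.
We apply it to profinite groups in Section \ref{sc_fin}.
Theorems \ref{th_main} and \ref{th_all} are proved in Section \ref{sc_comp} from three lemmata, whose proofs occupy Section \ref{sc_tech}.
The letters $c$ and $C$ stand for positive constants that may change from line to line and never depend on $\mu$ from now on.

\section{Level sets of subsolutions}\label{sc_level}

Here $G$ is any compact group.
Let $\tilde\mu$ be the image of $\mu$ under inversion.
Then $\pi(\tilde\mu*\mu)=\pi(\mu)^*\pi(\mu)$, so replacing $\mu$ by $\tilde\mu*\mu$ multiplies each spectral gap by a factor between $1$ and $2$.
We therefore assume for the rest of the paper that $\mu$ is symmetric and that every $\pi(\mu)$ is positive semi-definite.

Put $Tf(x)=\int f(gx)\,d\mu(g)$.
For real $f,f'\in L^2(G)$, put
\[
\EE(f,f')=\langle f-Tf,f'\rangle
=\frac12\iint(f(gx)-f(x))(f'(gx)-f'(x))\,d\mu(g)\,dm_G(x),
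\]
and write $\EE(f)=\EE(f,f)$.
For a Borel set $E\subset G$, let
\[
\La(E)=\inf\{\EE(f):\|f\|_2=1,\ f=0\text{ outside }E\}.
\]
A continuous function $F\ge0$ is a \emph{$\l$-subsolution} if $TF\ge(1-\l)F$.
We denote its level sets by $E_t=\{x:F(x)>t\}$.

For a probability measure $\sigma$ on $G$, define
\[
f_\sigma(x)=\Big(\int|f(xy)|^2\,d\sigma(y)\Big)^{1/2}.
\]

\begin{lem}\label{lm_avg}
We have $\|f_\sigma\|_2=\|f\|_2$, and $\EE(f_\sigma)\le\EE(f)$ for real $f$.
If $f$ is continuous and $Tf=(1-\g)f$ with $0\le\g\le1$, then $f_\sigma$ is a $\l$-subsolution for every $\l\ge\g$.
\end{lem}

\begin{proof}
The first claim follows from the invariance of $m_G$.
The second follows by squaring and integrating the inequality
\[
|f_\sigma(gx)-f_\sigma(x)|\le\|f(gx\,\cdot)-f(x\,\cdot)\|_{L^2(\sigma)}.
\]
The third follows from Minkowski's inequality $Tf_\sigma\ge(Tf)_\sigma$.
\end{proof}

\begin{lem}\label{lm_step}
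Let $F$ be a $\l$-subsolution with $\l>0$.
Let $p\ge2$, $0<\eta<1$ and $t>0$, and suppose that
\[
\l\le(1-\eta)\frac{4(p-1)}{p^2}\La(E_t).
\]
Then $m_G(E_{t'})\le\big(\frac{2t}{\eta t'}\big)^p\,m_G(E_t)$ for all $t'\ge2t$.
\end{lem}

\begin{proof}
Let $f=\max\{F-t,0\}$.
On $E_t$ we have $Tf\ge TF-t\ge f-\l(f+t)$.
Multiplying by $f^{p-1}$ and integrating, we get
\[
\EE(f,f^{p-1})\le\l\int f^p+\l t\int f^{p-1}.
\]
For $a,b\ge0$, the Cauchy--Schwarz inequality applied to $\int_b^as^{p/2-1}ds$ gives
\[
(a-b)(a^{p-1}-b^{p-1})\ge\frac{4(p-1)}{p^2}(a^{p/2}-b^{p/2})^2.
\]
Since $f^{p/2}$ vanishes outside $E_t$, it follows that
\[
\EE(f,f^{p-1})\ge\frac{4(p-1)}{p^2}\La(E_t)\int f^p\ge\frac{\l}{1-\eta}\int f^p.
\]
Comparing the two bounds and using H\"older's inequality, we find
\[
\eta\int f^p\le t\int f^{p-1}\le t\|f\|_p^{p-1}m_G(E_t)^{1/p}.
\]
Thus $\|f\|_p\le(t/\eta)\,m_G(E_t)^{1/p}$.
The claim follows because $f\ge t'/2$ on $E_{t'}$.
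\end{proof}

We now iterate this lemma, each time with nearly the largest power $p$ available.

\begin{prp}\label{pr_level}
Given $A,\d>0$ and $0<y<1$, there are $0<\eta<y$ and $c>0$, depending only on $A,\d,y$, with the following property.

Let $\l,L,M>0$, and let $F$ be a $\l$-subsolution with $m_G(E_1)\ge1/M$.
Suppose that for all $t>0$ and $\eta\le u\le y$,
\begin{equation}\label{eq_hyp}
m_G(E_t)\le e^{uL}/M\quad\Longrightarrow\quad\La(E_{2t})\ge(1-\eta)\l u^{-A}.
\end{equation}
Then
\[
M\|F\|_2^2\ge c\,e^{(\Phi_A(y)-\d)L}.
\]
\end{prp}

\begin{proof}
For an integer $N$ and $0\le i\le N$, put $u_i=iy/N$.
For $1\le i\le N$, put
\[
x_i=\sqrt{1-(1-\eta)^{-2}u_i^A},\qquad p_i=\frac{2}{1-x_i}.
\]
We choose $N$ large and then $\eta<y/N$ small, so that $y^A<(1-\eta)^2$ and
\[
\frac yN\sum_{i=1}^Nx_i\ge\Phi_A(y)-\d.
\]
Note that $p_i\ge2$ and
\begin{equation}\label{eq_pi}
4(p_i-1)/p_i^2=1-x_i^2=(1-\eta)^{-2}u_i^A.
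\end{equation}

Define $t_0=1$ and $t_i=(\eta/4)\,e^{-yL/(Np_i)}\,t_{i-1}$.
We claim that
\begin{equation}\label{eq_growth}
m_G(E_{t_i})\ge e^{u_iL}/M\qquad(0\le i\le N).
\end{equation}
For $i=0$ this is an assumption.
Suppose that it holds for $i-1$ and fails for $i$.
By (\ref{eq_hyp}) and (\ref{eq_pi}), Lemma \ref{lm_step} applies with $p=p_i$, $t=2t_i$ and $t'=t_{i-1}$.
It gives
\[
m_G(E_{t_{i-1}})\le e^{-yL/N}m_G(E_{2t_i})<e^{u_{i-1}L}/M,
\]
a contradiction.
This proves (\ref{eq_growth}).

Finally, since $1-2/p_i=x_i$, we have
\[
M\|F\|_2^2\ge t_N^2e^{yL}=(\eta/4)^{2N}\exp\Big(\frac{yL}{N}\sum_{i=1}^Nx_i\Big).\qedhere
\]
\end{proof}

\section{Profinite groups}\label{sc_fin}

We prove Theorem \ref{th_fin}.
By (\ref{eq_fincond}), we can choose $0<y<1$ and $\d>0$ with
\begin{equation}\label{eq_finchoice}
\Phi_A(y)-\d>(1-\a)(1+\b).
\end{equation}
Take $\eta$ from Proposition \ref{pr_level} and put $\kappa=\eta^AB$.
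We show that
\[
\gap(G/\Ga,\mu)\ge\kappa\log^{-A}[G:\Ga]\qquad\text{for all }\Ga\in\Om
\]
if $C_1$ is large enough.
Taking also $C_1\ge2\eta^{-A}$ then yields the theorem, the factor $2$ accounting for the symmetrization of $\mu$.

Let $\Ga$ be a counterexample of minimal index $n$, and put $\l=\kappa\log^{-A}n$.
Then $\Ga\in\Om_1$, so $n>C_1$.
There is a non-trivial irreducible representation $\pi$ of $G/\Ga$ such that $\pi(\mu)$ has a unit eigenvector $\xi$ with eigenvalue larger than $1-\l$.
The kernel of $\pi$ in $G$ is also a counterexample, hence it equals $\Ga$.

We work in the finite group $G/\Ga$.
The function $\langle\pi(x)\xi,\xi\rangle$ is an eigenfunction of $T$ with the same eigenvalue as $\xi$.
Hence $F(x)=2|\langle\pi(x)\xi,\xi\rangle|$ is a $\l$-subsolution.
We have $F(1)=2$, and by Schur orthogonality
\begin{equation}\label{eq_finL2}
\|F\|_2^2=4/\dim\pi\le4c_1^{-1}n^{-\a}.
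\end{equation}
We apply Proposition \ref{pr_level} with $M=n$ and $L=(1+\b)^{-1}\log n$.
To verify (\ref{eq_hyp}), it suffices to show that
\begin{equation}\label{eq_finFK}
\La(E)\ge(1-\eta)\l u^{-A}\qquad\text{if }|E|\le e^{uL}\text{ and }\eta\le u\le y.
\end{equation}

Put $X=2e^{uL}/\eta$.
Since $y<1$, we have $X^{1+\b}<n$ when $C_1$ is large.
Starting from $\Ga_0=\Ga$, define $\Ga_{i+1}=\Ga_i'$ as long as $\Ga_i\in\Om_1$.
The indices $n_i=[G:\Ga_i]$ strictly decrease and satisfy $n_i\le n_{i+1}^{1+\b}$.
Let $i$ be the last index with $n_i\ge X$.

If $\Ga_i\in\Om_2$, then
\[
\gap(G/\Ga_i,\mu)\ge B\log^{-A}n=\l\eta^{-A}\ge\l u^{-A}.
\]
Otherwise $n_{i+1}<X$, so $n_i<X^{1+\b}<n$.
By the minimality of $n$,
\[
\gap(G/\Ga_i,\mu)\ge\kappa\big(u\log n+(1+\b)\log(2/\eta)\big)^{-A}\ge(1-\eta/2)\l u^{-A},
\]
again provided that $C_1$ is large.

Let $f$ be a real function vanishing outside $E$ with $\|f\|_2=1$, and let $\sigma$ be the uniform measure on $\Ga_i/\Ga$.
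Then $f_\sigma$ is a function on $G/\Ga_i$ whose support has measure at most $|E|/n_i\le\eta/2$.
Thus $(\int f_\sigma)^2\le\eta/2$, and Lemma \ref{lm_avg} gives
\[
\EE(f)\ge\EE(f_\sigma)\ge(1-\eta/2)\gap(G/\Ga_i,\mu).
\]
This proves (\ref{eq_finFK}).

Proposition \ref{pr_level} and (\ref{eq_finL2}) now give
\[
4c_1^{-1}n^{1-\a}\ge c\,n^{(\Phi_A(y)-\d)/(1+\b)}.
\]
For large $C_1$ this contradicts (\ref{eq_finchoice}), and the theorem is proved.

\section{Compact Lie groups}\label{sc_comp}

Let $G$ be a compact connected semi-simple Lie group of dimension $d$, with set of positive roots $R_+$.
In this section and the next, $\a$ denotes a root, and $v,w$ denote highest weights.
We write
\[
d_v=\dim\pi_v,\qquad\g_v=1-\|\pi_v(\mu)\|,\qquad\g(r)=\gap_r(G,\mu).
\]
Thus $\g_v$ is the smallest eigenvalue of $I-\pi_v(\mu)$.
We may assume $\g(r_0)>0$, since (\ref{eq_adm}) is trivial otherwise.

For $\rho\ge1$, put
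\[
B(v,\rho)=\{w:|w-v|\le\rho\},\qquad
Q(v,\rho)=\prod_{\a\in R_+}\Big(1+\frac{\langle\a,v\rangle}{\rho}\Big)^2.
\]
By Weyl's dimension formula, $d_v$ is comparable to $\prod_{\a\in R_+}(1+\langle\a,v\rangle)$.

Suppose that $|v|\le r$ and $\sqrt r\le\rho\le r$, and that at least $n$ positive roots satisfy $\langle\a,v\rangle\ge\rho$.
Then
\begin{equation}\label{eq_Q}
Q(v,\rho)/d_v\le C(r/\rho^2)^n.
\end{equation}
Indeed, for $0\le x\le Cr$ we have
\[
\frac{(1+x/\rho)^2}{1+x}\le\frac2{1+x}+\frac{2x}{\rho^2}.
\]
The right side is always bounded, and it is at most $Cr/\rho^2$ if $x\ge\rho$.

\subsection{Proof of Theorem \ref{th_main}}

We need two lemmata.
The first one turns an eigenvector into a subsolution that varies slowly at a prescribed scale $1/\rho$.

\begin{lem}\label{lm_peak}
For every $v$ and $\rho\ge1$, there is a $\g_v$-subsolution $F$ such that
\[
F(1)=2,\qquad\|F\|_2^2\le C\,Q(v,\rho)/d_v,
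\]
and $F(x')\ge e^{-\rho\,\dist(x,x')/2}F(x)$ for all $x,x'\in G$.
\end{lem}

The second one is a Faber--Krahn inequality.
It is essential that the factor in front of $\g$ is close to $1$.

\begin{lem}\label{lm_FK}
For $0<\eta<1$ there is $C_\eta\ge2$ with the following property.
If $R\ge1$ and the $1/R$-neighborhood of a Borel set $E$ has measure at most $\eta/4$, then
\[
\La(E)\ge(1-\eta/2)\,\g(C_\eta R).
\]
\end{lem}

Let $A$ satisfy (\ref{eq_maincond}), and put $y=(1-(1-\psi)^2)^{1/A}<1$.
This is the maximum of the integrand in (\ref{eq_maincond}), so $y>1/2$.
The number $\Phi_A(y)$ is the area of the region $\{(u,x):0\le u\le y,\ x\ge0,\ u^A+x^2\le1\}$.
Integrating first in $u$, we get
\begin{equation}\label{eq_area}
\Phi_A(y)=(1-\psi)y+\int_{1-\psi}^1(1-x^2)^{1/A}\,dx=(1-\psi)y+\frac\psi2+2\d
\end{equation}
for some $\d>0$.
Take $\eta$ from Proposition \ref{pr_level} for these $A,\d,y$.

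Let $r_0$ be large in terms of $G$ and $A$, and put $\kappa=\g(r_0)\log^A2$.
We show that $\g_v\ge\kappa\log^{-A}|v|$ whenever $|v|>r_0$, which implies (\ref{eq_adm}).

Suppose that $v$ is a counterexample with $r=|v|$ minimal, and put $\l=\kappa\log^{-A}r$.
By minimality and the choice of $\kappa$,
\begin{equation}\label{eq_ind}
\g(R)\ge\kappa\log^{-A}R\qquad(2\le R<r).
\end{equation}

Put $\rho=r^y$ and take $F$ from Lemma \ref{lm_peak}.
It is a $\l$-subsolution, since $\g_v<\l$.
Some simple root has inner product at least $cr$ with $v$.
Hence at least $n_0$ positive roots satisfy $\langle\a,v\rangle\ge cr\ge\rho$, and (\ref{eq_Q}) gives
\begin{equation}\label{eq_L2}
\|F\|_2^2\le C(r/\rho^2)^{n_0}.
\end{equation}

We apply Proposition \ref{pr_level} with $L=d\log r$ and $M=C_2\rho^d$, where $C_2$ is large in terms of $G$ and $\eta$.
The set $E_1$ contains the ball of radius $1/\rho$ around $1$, so $m_G(E_1)\ge1/M$.

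To verify (\ref{eq_hyp}), suppose that $m_G(E_t)\le r^{ud}/M$ with $\eta\le u\le y$.
Choose a maximal $1/\rho$-separated subset of $E_{2t}$.
The open balls of radius $1/(2\rho)$ around its points are disjoint, and they lie in $E_t$ by the last property of $F$.
Hence the number of these points is at most
\[
C\rho^dm_G(E_t)\le Cr^{ud}/C_2.
\]
Put $R=r^u\le\rho$.
The balls of radius $2/R$ around the same points cover the $1/R$-neighborhood of $E_{2t}$.
This neighborhood therefore has measure at most $C/C_2\le\eta/4$.

If $r_0$ is large, then $C_\eta R<r$.
Lemma \ref{lm_FK} and (\ref{eq_ind}) now give
\[
\La(E_{2t})\ge(1-\eta/2)\,\kappa\,(u\log r+\log C_\eta)^{-A}\ge(1-\eta)\l u^{-A},
\]
as required.

By Proposition \ref{pr_level}, (\ref{eq_L2}) and $n_0=\psi d/2$, we conclude that
\[
c\,r^{d(\Phi_A(y)-\d)}\le M\|F\|_2^2\le C\rho^d(r/\rho^2)^{n_0}=Cr^{d((1-\psi)y+\psi/2)}.
\]
By (\ref{eq_area}), this says that $r^{d\d}\le C$.
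For large $r_0$ this is false, and the theorem is proved.

\subsection{Proof of Theorem \ref{th_all}}

We use the continuous time walk $\nu_t=e^{-t}\sum_{n\ge0}t^n\mu^{*n}/n!$.
The operator $\pi_w(\nu_t)=\exp(-t(I-\pi_w(\mu)))$ is positive definite and has norm $e^{-t\g_w}$.
For a finite set $W$ of highest weights, put
\[
Z(t,W)=\sum_{w\in W}d_w\Tr\pi_w(\nu_t).
\]
We abbreviate $Z(t,r)=Z(t,\{w:0<|w|\le r\})$.
The next lemma is a form of the estimates in \cite[Section 3]{Var}.

\begin{lem}\label{lm_box}
For all $v$, $t\ge0$ and $\rho\ge1$, we have
\[
Z(t,B(v,\rho))\le C\,Q(v,\rho)\,(1+Z(t,2\rho)).
\]
\end{lem}

We also need an inequality on root systems, which is used in \cite{Var} as well.
Let $J$ be a set of simple roots, and let $n(J)$ be the number of positive roots whose expansion involves an element of $J$.
Then
\begin{equation}\label{eq_roots}
|J|\le2n(J)/h.
\end{equation}
To see this, we may assume that the root system is irreducible, of rank $k$ and Coxeter number $h'\ge h$.
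It has $kh'/2$ positive roots, and their largest height is $h'-1$.
Therefore the components of the subsystem spanned by the simple roots outside $J$ have Coxeter numbers at most $h'$.
They contain at most $(k-|J|)h'/2$ positive roots in total, which gives (\ref{eq_roots}).

Let $A>1$ satisfy (\ref{eq_allcond}), and put $y=(A+1)/(2A)\in(1/2,1)$.
Then
\[
(A+1)(2y-1)y^{-A-1}=2y^{-A}>2+2/h.
\]
Hence there are $s\in(y,1)$, close to $1$, and $\d>0$ such that
\begin{equation}\label{eq_choice}
(2y-1)y^{-A-1}(1-s^{A+1})\ge(2+2/h)(1-s)+2\d.
\end{equation}
Put $t(r)=C_0\g(r_0)^{-1}\log^{A+1}r$.
We choose $r_0$ large in terms of $G$ and $A$, and then $C_0$ large in terms of $r_0$.
We claim that
\begin{equation}\label{eq_goal}
Z(t(r),r)\le r^{-\d}\qquad(r\ge2).
\end{equation}
This implies $e^{-t(r)\g(r)}\le r^{-\d}$ for $r\ge r_0$, which is (\ref{eq_adm}) with $c=\d/C_0$.

For $2\le r\le r_0$, we have $Z(t(r),r)\le Cr_0^d\exp(-C_0\log^{A+1}2)$, so (\ref{eq_goal}) holds if $C_0$ is large.
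It remains to deduce (\ref{eq_goal}) for $r>r_0$ from its validity on $[2,r_1]$, where $r_1=r^s$.
Write $t=t(r)$ and $t_1=t(r_1)=s^{A+1}t$.
Below, $o(1)$ tends to $0$ as $r\to\infty$, uniformly in $\mu$ and $C_0$.

We start with the weights of length at most $r_1$.
The function $Z(\cdot,r_1)$ is a sum of exponentials with integer multiplicities, so
\begin{equation}\label{eq_low}
Z(t,r_1)\le Z(t_1,r_1)^{t/t_1}\le r^{-\d s^{-A}}\le r^{-\d}/2.
\end{equation}

For $r_1<|w|\le r$, let $J(w)$ be the set of simple roots with $\langle\a,w\rangle>c_0r_1$.
We fix $c_0>0$, depending on $G$, so small that this set is never empty.
Fix a non-empty set $J$ of simple roots.
Put $n=n(J)\ge1$, and let $W$ be the set of these $w$ with $J(w)=J$.

The set $W$ is covered by at most $C(r/r_1)^{|J|}$ sets $B(v,r_1/2)$ with $v\in W$.
For such $v$ we have $Q(v,r_1/2)\le C(r/r_1)^{2n}$, because the roots that do not involve $J$ contribute bounded factors.
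Lemma \ref{lm_box}, (\ref{eq_goal}) for $r_1$, and (\ref{eq_roots}) give
\begin{equation}\label{eq_trace}
Z(t_1,W)\le C(r/r_1)^{2n+|J|}\le Cr^{n(2+2/h)(1-s)}.
\end{equation}

We estimate the eigenvalues at the scale $\rho=r^y$.
Since $y<s$, we have $2\rho\le r_1$ and $\rho\le c_0r_1$ if $r_0$ is large.
For $w\in W$, Lemma \ref{lm_box} and (\ref{eq_goal}) for $2\rho$ give
\[
d_we^{-t(2\rho)\g_w}\le Z(t(2\rho),B(w,\rho))\le C\,Q(w,\rho).
\]
By (\ref{eq_Q}), it follows that $e^{-t(2\rho)\g_w}\le Cr^{-n(2y-1)}$.
As $t(2\rho)=(y^{A+1}+o(1))\,t$, we obtain
\[
t\g_w\ge\big(n(2y-1)y^{-A-1}-o(1)\big)\log r.
\]
Together with (\ref{eq_trace}) and (\ref{eq_choice}), this yields
\[
Z(t,W)\le Z(t_1,W)\max_{w\in W}e^{-(1-s^{A+1})t\g_w}\le r^{-2n\d+o(1)}.
\]
The sum over all $J$ is at most $r^{-\d}/2$ if $r_0$ is large.
Adding (\ref{eq_low}) proves (\ref{eq_goal}), and hence the theorem.

\section{Some technicalities}\label{sc_tech}

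It remains to prove Lemmata \ref{lm_peak}, \ref{lm_FK} and \ref{lm_box}.
We use standard facts about representations, for which see \cite{BtD}.

A function has \emph{spectrum in} a finite set $W$ if it is a linear combination of matrix coefficients of the $\pi_w$ with $w\in W$.
Let $\chi_w$ be the character of $\pi_w$, and put $D_W=\sum_{w\in W}d_w\chi_w$.
Then $|D_W|\le D_W(1)=\|D_W\|_2^2$.
If $f$ has spectrum in $W$, then
\begin{equation}\label{eq_repr}
f(1)=\langle f,D_W\rangle,\qquad\text{hence}\qquad|f(1)|^2\le D_W(1)\|f\|_2^2.
\end{equation}

The highest weight of a constituent of $\pi_v\otimes\pi_w$ is the sum of $v$ and a weight of $\pi_w$.
It therefore lies in $B(v,|w|)$.

Fix $\rho\ge1$ and write $D=D_{B(0,\rho)}$.
This function is real, because $B(0,\rho)$ is closed under passing to dual representations.
Weyl's dimension formula gives $D(1)\ge c\rho^d$ and
\begin{equation}\label{eq_count}
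D_{B(v,3\rho)}(1)\le C\rho^dQ(v,\rho)\le C\,D(1)\,Q(v,\rho).
\end{equation}

The function $K=D^2/D(1)$ is a probability density with $K(1)=D(1)$.
It is a non-negative combination of the characters $\chi_w$ with $|w|\le2\rho$.
The coefficient of $\chi_w$ is $\int K\overline{\chi_w}\,dm_G\le d_w$.

\begin{proof}[Proof of Lemma \ref{lm_peak}]
Let $\xi$ be a unit eigenvector of $\pi_v(\mu)$ with eigenvalue $1-\g_v$, and put $P(x)=\langle\pi_v(x)\xi,\xi\rangle$.
Then $TP=(1-\g_v)P$, $P(1)=1$ and $\|P\|_2^2=1/d_v$.

Choose $b$ so that $b\,e^{-\rho\,\dist(x,1)}$ is a probability density.
Then $b\ge c\rho^d$.
Define
\begin{align*}
H(z)&=\int|P(x)|^2K(z^{-1}x)\,dm_G(x),\\
F_0(x)^2&=b\int H(z)\,e^{-\rho\,\dist(z,x)}\,dm_G(z),\qquad F_0\ge0.
\end{align*}
Then $F_0=P_\sigma$, where $\sigma$ is the convolution of the two probability densities.
By Lemma \ref{lm_avg}, $F_0$ is a $\g_v$-subsolution and $\|F_0\|_2^2=1/d_v$.
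The triangle inequality gives $F_0(x')^2\ge e^{-\rho\,\dist(x,x')}F_0(x)^2$.

We bound $F_0(1)$ from below.
The function $x\mapsto P(x)D(z^{-1}x)$ has spectrum in $B(v,\rho)$, and its value at $1$ is $D(z^{-1})$.
By (\ref{eq_repr}) and (\ref{eq_count}),
\[
H(z)\ge\frac{D(z^{-1})^2}{D(1)\,D_{B(v,\rho)}(1)}\ge\frac{c}{Q(v,\rho)}\Big(\frac{D(z^{-1})}{D(1)}\Big)^2.
\]
We have $\|\pi_w(z^{-1})-I\|\le C|w|\,\dist(z,1)$.
Hence $D(z^{-1})\ge D(1)/2$ on a ball of radius $c/\rho$ around $1$.
Integrating over this ball gives $F_0(1)^2\ge c/Q(v,\rho)$.
The function $F=2F_0/F_0(1)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm_FK}]
Let $\varphi$ be the positive multiple of $\max\{1/R-\dist(\cdot,1),0\}$ with $\|\varphi\|_2=1$.
Its Lipschitz constant is at most $CR^{1+d/2}$, and its support has measure at most $CR^{-d}$.
Hence
\[
\|\varphi(g^{-1}\cdot)-\varphi\|_2\le CR\,\dist(g,1)\qquad(g\in G).
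\]

Let $f$ be a real function vanishing outside $E$ with $\|f\|_2=1$.
Put $d\sigma=\varphi^2dm_G$, so that $f_\sigma(x)=\|f\cdot\varphi(x^{-1}\cdot)\|_2$.
This function has norm $1$ and vanishes outside the $1/R$-neighborhood of $E$.
Thus $(\int f_\sigma)^2\le\eta/4$.

By the triangle inequality and Fubini's theorem,
\[
\|f_\sigma(\cdot\,g)-f_\sigma\|_2\le\|f\|_2\,\|\varphi(g^{-1}\cdot)-\varphi\|_2\le CR\,\dist(g,1).
\]
Hence $\|\nabla f_\sigma\|_2\le CR$.
The Laplacian has eigenvalue at least $c|w|^2$ on the matrix coefficients of $\pi_w$.
If $C_\eta$ is large, the components of $f_\sigma$ with $|w|>C_\eta R$ therefore have total squared norm at most $\eta/4$.

It follows that the components with $0<|w|\le C_\eta R$ have total squared norm at least $1-\eta/2$.
The operator $I-T$ is non-negative and preserves each isotypic subspace, on which it is at least $\g_w$.
By Lemma \ref{lm_avg},
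\[
\EE(f)\ge\EE(f_\sigma)\ge(1-\eta/2)\,\g(C_\eta R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm_box}]
Put $D'=D_{B(v,3\rho)}$.
The product $KD'$ is a non-negative combination of characters.
If $w\in B(v,\rho)$, then $K\chi_w$ has spectrum in $B(v,3\rho)$.
By (\ref{eq_repr}), the coefficient of $\chi_w$ in $KD'$ is then
\[
\langle D',K\chi_w\rangle=K(1)d_w=D(1)d_w.
\]
Every irreducible character has positive integral with respect to $\nu_t$, and $K\ge0$.
Hence
\[
D(1)\,Z(t,B(v,\rho))\le\int KD'\,d\nu_t\le D'(1)\int K\,d\nu_t\le D'(1)\,(1+Z(t,2\rho)).
\]
The claim now follows from (\ref{eq_count}).
\end{proof}

\end{document}
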